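\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\C{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bD{{\mathbb D}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\O{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\Bp{{\mathbf B}_+}
\def\OX{\Omega_X\langle W\rangle}
\def\OY{\Omega_Y\langle \Delta\rangle}
\def\OZ{\Omega_Z\langle D\rangle}
\def\TX{T_X\langle W\rangle}
\def\TY{T_Y\langle \Delta\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric differentials on the base of a fiber space]{Symmetric differentials on the base \\ of an algebraic fiber space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a trace which turns symmetric differentials on the total space of an algebraic fiber space into symmetric differentials on its base, and we prove a non-vanishing theorem for it. It follows that bigness of the logarithmic cotangent bundle, in the sense of Viehweg, descends from the total space to the base. As applications we obtain a strong form of the weak positivity conjecture of Viehweg and Zuo for families of submanifolds of any manifold with ample cotangent bundle, and the Shafarevich finiteness statement for such families over curves. No Torelli theorem and no variation of Hodge structure is used.
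\end{abstract}

\maketitle

\section{Introduction}

In all that follows $p:X\to Y$ is a surjective morphism with connected fibers between complex projective manifolds. We write $m=\dim Y\geq 1$ and $n=\dim X-m\geq 1$. We fix simple normal crossing divisors $\Delta\subset Y$ and $W\subset X$ such that $p^{-1}(\Delta)\subset W$. The differential of $p$ is then a map of logarithmic tangent bundles
\begin{equation}\label{dp}
dp:\TX\to p^\star\TY .
\end{equation}
Let $Y_0$ be the Zariski open set of those $y$ for which \eqref{dp} is onto along the whole fiber $X_y$. \emph{We assume that $Y\setminus Y_0$ has codimension at least two.} This holds for instance if $W=p^{-1}(\Delta)$ and $\Delta$ contains the divisorial part of the set of singular values of $p$, cf.\ Lemma \ref{logsmooth}. Over $\B:=Y_0\setminus\Delta$ the map $p$ is a submersion.
\smallskip

\noindent We recall the relevant notions of positivity. Let $E$ be a vector bundle and $H$ an ample line bundle on a projective manifold. A point $x$ lies outside the \emph{augmented base locus} $\Bp(E)$ if $\Sym^kE\otimes H^{-1}$ is generated at $x$ by its global sections for some $k\geq1$. We call $E$ \emph{big} if such a point exists. This is bigness in the sense of Viehweg, which is much stronger than bigness of the tautological line bundle. The bundle $E$ is ample exactly when $\Bp(E)$ is empty, see \cite{BKK}. It is \emph{weakly positive} if there is a dense Zariski open set over which, for each $\alpha\geq 1$, some $\Sym^{\alpha\beta}E\otimes H^\beta$ with $\beta\geq1$ is generated by global sections. None of this depends on $H$.
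\smallskip

\noindent Suppose that $p$ is a smooth canonically polarized family over $Y\setminus \Delta$, with quasi-finite moduli map. Viehweg and Zuo conjectured in the introduction of \cite{VZ03} that $K_Y+\Delta$ is big and that $\OY$ is weakly positive. The first assertion is a theorem of Campana and P\u aun \cite{CP}, extended to more general fibers in \cite{PS17}. Its proof starts from a big subsheaf of some $\Sym^k\OY$. This subsheaf was found in \cite{VZ02}, and Berndtsson, P\u aun and Wang \cite{BPW} recovered it from the curvature of higher direct images.

The second assertion holds when the local Torelli theorem does \cite{Zuo}, and to our knowledge it is open in general. The difficulty is that the differentials in a Viehweg--Zuo sheaf may vanish on a cone in every tangent space, while the conjecture asks for a differential which is non-zero on a \emph{prescribed} tangent vector. The purpose of this article is to give a construction with this property. Our results are of two kinds.
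\medskip

\noindent (A) \emph{Descent of positivity.} The main one requires no hypothesis on the variation of $p$.

\begin{thm}\label{descent}
If $\OX$ is big, then so is $\OY$. More precisely, if $y\in\B$ and $X_y\not\subset\Bp(\OX)$, then $y\notin\Bp(\OY)$. In particular, if $p$ is smooth and $\Omega_X$ is ample, then $\Omega_Y$ is ample.
\end{thm}

\noindent The closest earlier statements concern determinants. Popa and Schnell \cite{PS22} proved that being of general type descends along smooth morphisms, and Park \cite{Park} proved the logarithmic version. Both use Hodge modules. Schneider \cite{Sch} and Jabbusch \cite{Jab} studied the passage in the opposite direction, from the base of a family of curves to its total space. Note that $p^\star\OY$ is a subsheaf of $\OX$ and not a quotient, so there is no formal reason for it to inherit positivity.

For weak positivity we have the following.

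\begin{thm}\label{weak}
Assume that $W=p^{-1}(\Delta)$, that the general fiber of $p$ has ample cotangent bundle, and that the Kodaira--Spencer map is generically injective. If $\OX$ is weakly positive, then so is $\OY$.
\end{thm}

\noindent (B) \emph{Families of subvarieties.} The differentials on $X$ may also be pulled back from an ambient space, whose dimension can be far smaller than that of $X$.

\begin{thm}\label{sub}
Let $Z$ be a projective manifold with a simple normal crossing divisor $D$, and let $g:X\to Z$ be a morphism with $g^{-1}(D)\subset W$. Assume that for $y$ in a dense Zariski open set $U\subset Y$ the variety $g(X_y)$ has dimension $n$ and is not contained in $\Bp(\OZ)$, and that $y\mapsto g(X_y)$ is finite-to-one on $U$. Then $\OY$ is big.
\end{thm}

\noindent So the conjecture of Viehweg and Zuo holds, with ``big'' in place of ``weakly positive'', for every family of submanifolds of a fixed manifold with ample cotangent bundle. The dimension, codimension and degree of the submanifolds are arbitrary, and nothing is assumed about their Hodge structures or fundamental groups. The same construction gives rigidity, and with it the analogue of the theorem of Parshin and Arakelov.

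\begin{thm}\label{finite}
Let $Z\subset\bP^N$ be a projective manifold with ample cotangent bundle, let $C_0$ be a smooth connected quasi-projective curve, and let $n,d\geq 1$. There are only finitely many non-constant families $\mathcal X\subset Z\times C_0$, smooth and proper over $C_0$, of connected $n$-dimensional submanifolds of degree $d$.
\end{thm}

\noindent The corresponding statement for points is classical, see \cite{Nog}, \cite{NS}. For arbitrary canonically polarized families one has boundedness \cite{KL}, and finiteness once a fiber is prescribed \cite{JLSZ}, but finiteness itself fails.
\medskip

\noindent The idea of the proofs is the following. The lifts of a vector $u\in T_{Y,y}$ form an affine bundle $\A_u$ over $X_y$, of complex dimension $2n$. A smooth lift, such as the horizontal lift used in \cite{BPW}, is a compact cycle of \emph{middle dimension} in $\A_u$. Symmetric differentials $P_0,\dots,P_{2n}$ on $X$ are functions on $\A_u$, and the period of $P_0\,dP_1\wedge\dots\wedge dP_{2n}$ over this cycle is a polynomial in $u$. This is our trace. To see that it is not always zero, we map $\A_u$ to an affine quadric in such a way that the cycle remains non-trivial in homology. Producing holomorphic functions by integration over cycles is an idea of Andreotti and Norguet \cite{AN}. The quadric is the algebraic model of the sphere $S^{2n}$ which is familiar from the theory of projective modules, cf.\ \cite{ADF}.

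We do not prove the conjecture of Viehweg and Zuo in general. The method needs symmetric differentials on the total space, and an arbitrary canonically polarized family need not have enough of them.
\smallskip

\noindent Section 2 contains three standard lemmas. The trace is constructed in Section 3 and its non-vanishing is proved in Section 4. Sections 5 and 6 contain the proofs of the results in (A) and (B) respectively.

\section{Preliminaries}

We regard a section of $\Sym^kE$ as a function on the total space of $E^\star$ which is a homogeneous polynomial of degree $k$ on each fiber. By $\bP(E^\star)$ we mean the bundle of lines in $E^\star$, so that these functions are also the sections of $\O(k)$ on $\bP(E^\star)$.

\begin{lma}\label{logsmooth}
Assume that $W=p^{-1}(\Delta)$ as sets, and that the singular values of $p$ outside $\Delta$ form a set of codimension at least two. Then $Y\setminus Y_0$ has codimension at least two.
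\end{lma}

\begin{proof}
Let $y$ be a general point of a component of $\Delta$, and choose coordinates at $y$ with $\Delta=(t_m=0)$. Let $x\in X_y$, and let $S$ be the intersection of the components of $W$ through $x$. By generic smoothness $S\to\Delta$ is a submersion at $x$. Hence $p^\star dt_1,\dots,p^\star dt_{m-1}$, which have no residues, are independent on $T_{S,x}$. The residues of $p^\star(dt_m/t_m)$ are positive integers. These $m$ forms are therefore independent in the fiber of $\OX$ at $x$.
\end{proof}

The next lemma allows us to test positivity on one vector at a time.

\begin{lma}\label{null}
Let $E$ be a vector bundle and $A$, $H$ line bundles on $Y$, with $H$ ample. Let $y\in Y$ and $k\geq1$. Assume that for each non-zero $u\in E^\star_y$ there are $j\geq 1$ and $Q\in H^0(Y,\Sym^{kj}E\otimes A^{-j})$ with $Q(u)\neq0$. Then there are $j_0,c_0$ such that
$$\Sym^{kj}E\otimes A^{-j}\otimes H^c$$
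is generated at $y$ for all large multiples $j$ of $j_0$ and all $c\geq c_0$. In particular $y\notin\Bp(E)$ if $A$ is ample.
\end{lma}

\begin{proof}
Finitely many of the $Q$ suffice. Taking powers we get $Q_1,\dots,Q_r$, all with the same $j=j_0$, whose only common zero in $E^\star_y$ is the origin. By the Nullstellensatz there is an $l$ such that the ideal they generate in $\Sym^\bullet E_y$ contains all forms of degree greater than $kj_0l$. By induction,
$$\Sym^{kj_0i}E_y=\sum_{|\nu|=i-l}Q^\nu\cdot\Sym^{kj_0l}E_y\qquad(i\geq l).$$
Choose $c_0$ so that $\Sym^{kj_0l}E\otimes A^{-j_0l}\otimes H^c$ is globally generated for $c\geq c_0$. This proves the first claim. For the second take $H=A$ and $c=j-1$.
\end{proof}

\begin{lma}\label{qfinite}
Let $\mathcal L$ and $M$ be line bundles on a projective manifold $P$. Assume that $\mathcal L$ is generated by global sections on a Zariski open set $P^\circ$, and that the resulting map is quasi-finite on $P^\circ$. Then $\mathcal L^N\otimes M^{-1}$ is generated on $P^\circ$ for $N\gg0$.
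\end{lma}

\begin{proof}
Let $\mu:P'\to P$ be the normalized blow-up of the base ideal, and let $\phi:P'\to P''$ be the Stein factorization of the map defined by the moving part. Then $\mu^\star\mathcal L=\phi^\star\mathcal H\otimes\O(G)$, with $\mathcal H$ ample and $G$ effective and disjoint from $P^\circ$. A point of $P^\circ$ is isolated in its $\phi$-fiber, which is connected. By Zariski's main theorem $\phi$ is an isomorphism over a neighborhood of $\phi(P^\circ)$. For $N\gg0$ the sheaf $\mathcal H^N\otimes\phi_\star\mu^\star M^{-1}$ is globally generated, and we multiply its sections by the canonical section of $\O(NG)$.
\end{proof}

\section{The trace}

\subsection{Lifts of a tangent vector}
For $y\in\B$ and $u\in T_{Y,y}$ we put
$$\A_u:=\{v\in\TX|_{X_y}:\ dp(v)=u\}.$$
The projection $\pi:\A_u\to X_y$ is an algebraic bundle of affine spaces of dimension $n$, so $\A_u$ is a manifold of dimension $2n$. If $u\neq0$ it is a bundle of affine hyperplanes, missing the zero section, in the rank $n+1$ vector bundle
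$$E_u:=\{v\in\TX|_{X_y}:\ dp(v)\in\C u\}.$$
The obstruction to finding a holomorphic section of $\pi$ is the (logarithmic) Kodaira--Spencer class of $u$. Smooth sections always exist, and any two are homotopic through their convex combinations.

Let $A_0,\dots,A_{2n}$ be line bundles on $Y$, and let
$$P_i\in H^0\big(X,\Sym^{k_i}\OX\otimes p^\star A_i\big),\qquad i=0,\dots,2n.$$
We write $k=\sum k_i$ and $A=\bigotimes A_i$. Once the $A_i$ are trivialized near $y$, the $P_i$ are holomorphic functions on $\A_u$. We define
\begin{equation}\label{trace}
\Tr(P_0,\dots,P_{2n})(u):=\int_{X_y}s^\star\big(P_0\,dP_1\wedge\dots\wedge dP_{2n}\big),
\end{equation}
where $s$ is a smooth section of $\pi$. The form in parentheses is holomorphic of top degree on $\A_u$, hence closed. So \eqref{trace} does not depend on $s$. A change of trivializations multiplies each $P_i$ by a function which is constant on $\A_u$, and thus \eqref{trace} is a well-defined element of the fiber $A_y$.

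\begin{remark}
Assume that $W$ does not meet $X_y$. Then $K_{\A_u}=\pi^\star K_{X_y}^2$, and a section $\sigma=f(z)(dz)^{2}$ of $K_{X_y}^2$ gives the top form $f\,dz\wedge dw$, where $w$ are the fiber coordinates induced by $z$. Its period is
$$\int_{X_y}f\det\Big(\frac{\partial s^i}{\partial\bar z_j}\Big)\,dz\wedge d\bar z .$$
Up to a constant this is the pairing of $\sigma$ with the $n$-th iterated Kodaira--Spencer class of $u$, as considered in \cite{BPW}. The trace extends this pairing to top forms with polynomial coefficients in $w$.
\end{remark}

\begin{prop}\label{hol}
Formula \eqref{trace} defines a holomorphic section of $\Sym^k\Omega_Y\otimes A$ over $\B$.
\end{prop}

\begin{proof}
We trivialize the $A_i$ on an open set $U\subset\B$. Let $\tau\mapsto u(\tau)$ be a holomorphic map from the disk $\bD$ to the total space of $T_U$, lying over $\tau\mapsto y(\tau)$. The fibers $X_{y(\tau)}$ form a proper submersion $q:X_\bD\to\bD$. The $\A_{u(\tau)}$ form an affine bundle $\A_\bD\to X_\bD$, whose total space has dimension $2n+1$. Let $s$ be a smooth section of it, and let $\theta:=P_0\,dP_1\wedge\dots\wedge dP_{2n}$ on $\A_\bD$. Along the disk, \eqref{trace} is the function $q_\star s^\star\theta$.

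For degree reasons $d\tau\wedge d\theta=0$. Contracting with a smooth $(1,0)$ vector field $\xi$ on $\A_\bD$ such that $d\tau(\xi)=1$, we get $d\theta=d\tau\wedge(\xi\rfloor d\theta)$. Therefore
$$d(q_\star s^\star\theta)=q_\star s^\star d\theta=q_\star\big(d\tau\wedge s^\star(\xi\rfloor d\theta)\big)$$
is a multiple of $d\tau$. So \eqref{trace} is holomorphic on every disk, and hence on $T_U$. If $s$ is a section of $\A_u$ then $\lambda s$ is a section of $\A_{\lambda u}$, which shows that \eqref{trace} is homogeneous of degree $k$. It is thus a polynomial on each tangent space.
\end{proof}

\subsection{Extension across the singular fibers}

\begin{prop}\label{ext}
The trace extends to a section
$$\Tr(P_0,\dots,P_{2n})\in H^0\big(Y,\Sym^k\OY\otimes A\big).$$
\end{prop}

\begin{proof}
By Hartogs' theorem it is enough to extend it to $Y_0$. Let $U\subset Y_0$ be an open set on which the $A_i$ are trivial and $\TY$ has a frame $e_1,\dots,e_m$. As \eqref{dp} is onto over $U$, there are smooth sections $v_1,\dots,v_m$ of $\TX$ on $p^{-1}(U)$ with $dp(v_l)=e_l$. For $c\in\C^m$ we consider the smooth functions
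$$\varphi_{i,c}:=P_i(c_1v_1+\dots+c_mv_m)$$
on $p^{-1}(U)$. For $y\in U\setminus\Delta$ we have
$$\Tr(P_0,\dots,P_{2n})\Big(\sum c_le_l(y)\Big)=\int_{X_y}\varphi_{0,c}\,d\varphi_{1,c}\wedge\dots\wedge d\varphi_{2n,c}.$$
Fix a K\"ahler metric on $X$. The integrand is a smooth form on $p^{-1}(U)$, including the singular fibers. Its norm is therefore bounded for $|c|\leq1$ over each compact subset of $U$. The volume of $X_y$ does not depend on $y\in\B$. It follows that the coefficients of the trace with respect to the logarithmic frame are locally bounded on $U$, and Riemann's extension theorem applies.
\end{proof}

\section{The non-vanishing theorem}

All the results of the introduction will be deduced from the following statement.

\begin{thm}\label{nonvan}
Let $L$ and $A$ be line bundles on $X$ and $Y$ respectively, let $k\geq1$, and let
$$V\subset H^0(X,L),\qquad \Gamma\subset H^0\big(X,\Sym^k\OX\otimes L^{-1}\otimes p^\star A^{-1}\big)$$
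be linear subspaces. Let $y\in\B$ and $0\neq u\in T_{Y,y}$. Assume that
\begin{enumerate}
\item[(i)] the restriction of $V$ to $X_y$ defines a generically finite rational map;
\item[(ii)] for some $x\in X_y$, the elements of $\Gamma$ have no common zero on $E_{u,x}\setminus\{0\}$.
\end{enumerate}
Then there are $j\geq1$ and $Q\in H^0\big(Y,\Sym^{kj}\OY\otimes A^{-j}\big)$ such that $Q(u)\neq0$. Moreover $Q$ can be chosen to vanish at every $y'\in\B$ for which $V|_{X_{y'}}=0$.
\end{thm}

\begin{proof}
We write $F=X_y$ and trivialize $A$ at $y$. The products $\sigma\rho$, with $\sigma\in V$ and $\rho\in\Gamma$, are then regular functions on $\A_u$. Let $R$ be the $\C$-algebra they generate, and let $\rho_1,\dots,\rho_r$ be a basis of $\Gamma$.
\smallskip

\noindent\emph{Step 1: a finite subset of $F$.} Condition (ii) holds for all $x$ in a dense Zariski open set $F^\circ\subset F$. By (i) there are $\sigma_0,\dots,\sigma_n\in V$ such that
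$$\zeta:=(\sigma_1/\sigma_0,\dots,\sigma_n/\sigma_0):\ F\setminus(\sigma_0=0)\to\C^n$$
is dominant. There is a dense Zariski open subset of $\C^n$ over which $\zeta$ is finite and \'etale, and whose preimage lies in $F^\circ$. Subtracting multiples of $\sigma_0$ from the other $\sigma_i$, we arrange that this subset contains the origin. Let $\zeta^{-1}(0)=\{x_1,\dots,x_e\}$, where $e\geq1$, and put $S:=\pi^{-1}\{x_1,\dots,x_e\}\subset\A_u$.
\smallskip

\noindent\emph{Step 2: equations for $S$.} Let $f:=(\sigma_0\rho_1,\dots,\sigma_0\rho_r):\A_u\to\C^r$, and fix a Hermitian norm on $E_u$. By (ii) and homogeneity there is a $\delta>0$ such that
\begin{equation}\label{proper}
|f(v)|\geq\delta\Vert v\Vert^k
\end{equation}
whenever $\pi(v)$ is near one of the $x_i$. So $f|_S$ is proper, and $f(S)$ is a closed algebraic subset of $\C^r$ which does not contain $0$. We choose a polynomial $\chi$ on $\C^r$ with $\chi(0)=0$ and $\chi=1$ on $f(S)$, and we write $\chi(t)=\sum t_l\chi_l(t)$. Define elements of $R$ by
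$$b:=\chi(f),\qquad z_i:=\sum_l(\sigma_i\rho_l)\,\chi_l(f),\quad i=1,\dots,n.$$
We have $b=1$ on $S$. At each point where $b\neq0$ we have $\sigma_0\neq0$ and
\begin{equation}\label{zeta}
z=b\cdot(\zeta\circ\pi).
\end{equation}

Let $M\subset\C^n\times\C^r$ be the Zariski closure of the image of $(z,f)$. The image is constructible, so $M$ is also its closure in the usual topology. We regard $b=\chi(f)$ as a regular function on $M$, and we claim that
\begin{equation}\label{idem}
b(1-b)=0\quad\text{on }M\cap(z=0).
\end{equation}
Indeed, let $v_\nu\in\A_u$ be such that $z(v_\nu)\to0$ and $f(v_\nu)\to t$, with $\chi(t)\neq0$. By \eqref{zeta} we have $\zeta(\pi(v_\nu))\to0$. Since $\zeta$ is finite over a neighborhood of $0$, a subsequence of $\pi(v_\nu)$ converges to one of the $x_i$. By \eqref{proper} a further subsequence of $v_\nu$ converges to a point of $S$. Hence $t\in f(S)$ and $\chi(t)=1$, which proves \eqref{idem}.
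\smallskip

\noindent\emph{Step 3: a map to a quadric.} By \eqref{idem} and the Nullstellensatz, some power $b^N(1-b)^N$ with $N\geq1$ lies in the ideal generated by the $z_i$ in $\C[M]\subset R$. Take a polynomial $\epsilon(t)$ in one variable which is congruent to $0$ modulo $t^N$ and to $1$ modulo $(1-t)^N$, and put $a:=\epsilon(b)$. Then
$$a(1-a)=z_1w_1+\dots+z_nw_n$$
for some $w_i\in R$. In other words, $\Psi:=(z,w,a)$ maps $\A_u$ to the smooth affine quadric
$$\Q:=\Big\{(z,w,a)\in\C^{2n+1}:\ \sum z_iw_i=a(1-a)\Big\}.$$
The subset $\Lambda:=(z=0,\ a=1)$ is a closed submanifold of $\Q$ of dimension $n$. Near each of its points, $(z,w)$ are coordinates on $\Q$ in which $\Lambda$ is given by $z=0$.

If $\Psi(v)\in\Lambda$, then $b(v)\in\{0,1\}$ by \eqref{idem}. As $a(v)=1$ we must have $b(v)=1$, and then $v\in S$ by \eqref{zeta}. The converse is clear, so $\Psi^{-1}(\Lambda)=S$.
\smallskip

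\noindent\emph{Step 4: the period.} Let $s$ be a smooth section of $\pi$. The map $\Psi\circ s:F\to\Q$ meets $\Lambda$ exactly at $x_1,\dots,x_e$. By \eqref{zeta}, the differential of $z\circ s$ at $x_i$ equals $d\zeta$, which is a complex linear isomorphism. All the intersections are thus transverse and positive, and the intersection number of $(\Psi\circ s)_\star[F]$ with $\Lambda$ is $e>0$. In particular this class is non-zero in $H_{2n}(\Q,\C)$.

The cohomology of a smooth affine variety is computed by its regular differential forms \cite{Gro}. So there is a polynomial $2n$-form $\eta$ on $\C^{2n+1}$ with
$$\int_Fs^\star\Psi^\star\eta\neq0.$$
The components of $\Psi$ belong to $R$. Hence $\Psi^\star\eta$ is a linear combination of forms $P_0\,dP_1\wedge\dots\wedge dP_{2n}$, where $P_i$ is a product of $j_i\geq0$ factors of the type $\sigma\rho$. At least one of these forms has a non-zero period, and for this one $j_1\geq1$, since $dP_1\neq 0$.

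Each such $P_i$ is the restriction of a global section of $\Sym^{kj_i}\OX\otimes p^\star A^{-j_i}$, given by the same product. By Proposition \ref{ext}, $Q:=\Tr(P_0,\dots,P_{2n})$ is a section of the required bundle, with $j=\sum j_i$, and $Q(u)\neq0$. If $V|_{X_{y'}}=0$ then $P_1$ vanishes identically over $X_{y'}$, so $Q$ vanishes at $y'$.
\end{proof}

\section{Descent of positivity}

\subsection{Proof of Theorem \ref{descent}}
Let $L$ be very ample on $X$, let $A$ be ample on $Y$, and put $V=H^0(X,L)$. Suppose that $y\in\B$ and that $x\in X_y$ is not in $\Bp(\OX)$. Since $L\otimes p^\star A$ is ample, the bundle $\Sym^k\OX\otimes L^{-1}\otimes p^\star A^{-1}$ is generated at $x$ for some $k$. Let $\Gamma$ be its space of sections. The hypotheses of Theorem \ref{nonvan} then hold for every non-zero $u\in T_{Y,y}$, and Lemma \ref{null} gives $y\notin\Bp(\OY)$. If $\OX$ is big, this applies to a general $y$. If $p$ is smooth and $\Omega_X$ is ample, it applies to every $y$, with $W=\Delta=0$. \qed

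\begin{remark}
In the last case the positivity of $\Omega_Y$ on curves can also be seen with Chern classes. Let $C\to Y$ be a non-constant map from a smooth projective curve, and let $N$ be a line bundle quotient of $\Omega_Y|_C$. Pushing out the cotangent sequence gives an ample bundle of rank $n+1$ on $X\times_YC$, with top Chern number $\deg N\cdot c_n(\Omega_{X_y})$. The theorem of Bloch and Gieseker \cite{BG} shows that $\deg N>0$. This argument is not available for big bundles, whose Chern numbers can have either sign.
\end{remark}

\subsection{Proof of Theorem \ref{weak}}
We fix very ample line bundles $L$ on $X$ and $H$ on $Y$. The hypotheses on the fibers provide differentials with a negative twist in the fiber direction.

\begin{lma}\label{relative}
There are integers $c>k_1\geq1$ and a dense Zariski open set $U\subset\B$ with the following property. For $y\in U$, $0\neq u\in T_{Y,y}$ and general $x\in X_y$, the elements of
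$$\Gamma_1:=H^0\big(X,\Sym^{k_1}\OX\otimes L^{-2}\otimes p^\star H^c\big)$$
have no common zero on $E_{u,x}\setminus\{0\}$.
\end{lma}

\begin{proof}
We first take $y\in\B$ very general, so that $\Omega_{X_y}$ is ample and all the sheaves $p_\star(\Sym^k\OX\otimes L^{-2})$ commute with base change at $y$. Let $P=\bP(T_X|_{X_y})$ and $P'=\bP(T_{X_y})\subset P$. If $t_i$ are coordinates at $y$, the $dt_i$ are sections of $\O(1)$ on $P$ with common zero set $P'$, and $\O(1)$ is ample on $P'$. By the theorem of Zariski and Fujita, a line bundle on a projective variety which is ample on its base locus is semi-ample (\cite{Fuj}, see also \cite[Remark 2.1.32]{Laz}). So $\O(1)$ is semi-ample on $P$.

A curve contracted by the associated morphism has degree zero, and so it is not contained in $P'$. Some $dt_i$ is then not identically zero on it, and therefore vanishes nowhere on it. Thus the curve is disjoint from $P'$. It follows that the morphism is quasi-finite near $P'$. By Lemma \ref{qfinite}, $\O(k_1)\otimes L^{-2}$ is generated along $P'$ for some $k_1$. For $c$ large, all its sections extend to elements of $\Gamma_1$.

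The condition that $\Gamma_1$ has no common zero on $\bP(T_{X_y})$ is Zariski open in $y\in\B$. Let $U$ be a dense Zariski open set on which it holds and on which the Kodaira--Spencer map is injective. For $y\in U$ and $u\neq0$, the common zero set of $\Gamma_1$ in $\bP(E_u)$ is a compact subvariety of
$$\bP(E_u)\setminus\bP(T_{X_y})=\A_u .$$
It is therefore finite over $X_y$. Suppose that it maps onto $X_y$. The barycenters of its general fibers then define a bounded holomorphic section of $\A_u$ over a dense Zariski open set. This section extends to $X_y$, which contradicts the injectivity of the Kodaira--Spencer map.
\end{proof}

Let $X^\circ$ be a dense Zariski open set over which $\OX$ is weakly positive. We shrink $U$ so that all fibers over $U$ meet $X^\circ$. Given $\alpha\geq1$, put $a:=2c\alpha-k_1$, and choose $b$ such that $\Sym^{ab}\OX\otimes L^b$ is generated over $X^\circ$. The products of its sections with $b$-th powers of elements of $\Gamma_1$ span a space
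$$\Gamma\subset H^0\big(X,\Sym^{2c\alpha b}\OX\otimes L^{-b}\otimes p^\star H^{cb}\big).$$
By Lemma \ref{relative}, it satisfies condition (ii) of Theorem \ref{nonvan} for all $y\in U$ and $u\neq0$. We apply that theorem with $V=H^0(X,L^b)$ and $A=H^{-cb}$, and then Lemma \ref{null}. For $j$ large and divisible,
$$\Sym^{2c\alpha bj}\OY\otimes H^{2cbj}$$
is generated at $y$. By noetherianity one $j$ works for all $y\in U$. As $U$ does not depend on $\alpha$, the bundle $\OY$ is weakly positive. \qed

\section{Families of subvarieties}

Let $g:X\to Z$ be a morphism to a projective manifold, and let $D\subset Z$ be a simple normal crossing divisor with $g^{-1}(D)\subset W$. We say that a non-zero vector $u\in T_{Y,y}$, where $y\in\B$, \emph{moves the image} if $dg$ is injective on $E_{u,x}$ for general $x\in X_y$.

\begin{lma}\label{separate}
Let $y,y'\in\B$, and assume that $g(X_y)$ is contained neither in $\Bp(\OZ)$ nor in $g(X_{y'})$. If $u\in T_{Y,y}$ moves the image, then for some $N\geq1$ there is a section $Q$ of $\Sym^N\OY$ which vanishes at $y'$ and satisfies $Q(u)\neq0$.
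\end{lma}

\begin{proof}
Choose an ample line bundle $H$ on $Z$ whose sections vanishing on $g(X_{y'})$ embed the complement of this set. Let $V\subset H^0(X,g^\star H)$ consist of their pull-backs. Since $g|_{X_y}$ is generically immersive, $V$ satisfies (i) in Theorem \ref{nonvan}, and $V|_{X_{y'}}=0$. For general $x\in X_y$ and suitable $k$, the bundle $\Sym^k\OZ\otimes H^{-1}$ is generated at $g(x)$. The pull-backs of its sections satisfy (ii). We apply the theorem with $L=g^\star H$ and $A=\O_Y$.
\end{proof}

\subsection{Proof of Theorem \ref{sub}}
We may assume that $U\subset\B$. We first show that, after shrinking $U$, every non-zero tangent vector to $U$ moves the image.

Let $X^\circ\subset p^{-1}(U)\setminus W$ be the open set where $g$ is immersive along the fibers of $p$. On it $dg$ induces a map of vector bundles
$$\nu:p^\star T_Y\to g^\star T_Z/T_{X/Y}.$$
Let $K_y$ be the intersection of the kernels of $\nu_x$ for $x\in X_y\cap X^\circ$. A vector moves the image exactly when it is not in $K_y$. For dimension reasons $K_y$ is already the kernel of $\nu_{x_1}\oplus\dots\oplus\nu_{x_m}$ for suitable points $x_i$. It is therefore equal to this kernel on the open subset of the $m$-th fiber power of $X^\circ$ where the rank is maximal. Replacing $U$ by the image of that subset, we may assume that the $K_y$ form a holomorphic subbundle of $T_U$.

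Suppose that this subbundle is not zero, and let $\gamma$ be a disk tangent to it. Then $g$ has constant rank $n$ on $X^\circ\cap p^{-1}(\gamma)$. By the constant rank theorem, the irreducible varieties $g(X_y)$ for nearby $y\in\gamma$ have an open piece in common. They are thus equal, contrary to the hypothesis. So $K_y=0$ on $U$.
\smallskip

Let $P=\bP(\TY)$, and let $P^\circ$ be its part over $U$. By Lemma \ref{separate}, $\O(N)$ is generated on $P^\circ$ for $N$ sufficiently divisible. Let $\phi_N$ be the associated map on $P^\circ$. The closed subsets
$$\{(\xi,\xi'):\ \phi_N(\xi)=\phi_N(\xi')\}\subset P^\circ\times P^\circ$$
decrease when $N$ is replaced by a multiple, and we fix $N$ for which this subset is minimal. Using Lemma \ref{separate} again, we see that $g(X_y)$ is constant along each fiber of $\phi_N$. Such a fiber therefore lies over finitely many points of $U$. On each projective space $\bP(T_{Y,y})$ the map $\phi_N$ is finite, so $\phi_N$ is quasi-finite on $P^\circ$.

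If $A$ is ample on $Y$, Lemma \ref{qfinite} now shows that some $\O(k)\otimes A^{-1}$ is generated on $P^\circ$. By Lemma \ref{null}, $U$ is disjoint from $\Bp(\OY)$. \qed

\subsection{Proof of Theorem \ref{finite}}
Let $C$ be the smooth compactification of $C_0$, and put $S=C\setminus C_0$. We write $H=\O_Z(1)$, and we fix $k$ such that $\Sym^k\Omega_Z\otimes H^{-1}$ is globally generated.

We begin with a bound for the height. Bounds of this kind are well known (see \cite{Mor} for points), but Theorem \ref{nonvan} gives the one we need directly.

\begin{lma}\label{height}
The closure $\overline{\mathcal X}\subset Z\times C$ of a family as in Theorem \ref{finite} satisfies
$$H^{n+1}\cdot\overline{\mathcal X}\leq(n+1)\,d\,k\,\deg\Omega_C\langle S\rangle .$$
\end{lma}

\begin{proof}
Let $X\to\overline{\mathcal X}$ be a resolution which is an isomorphism over $C_0$, and such that the preimage $W$ of $S$ has simple normal crossings. We get $p:X\to C$, to which Lemma \ref{logsmooth} applies, and $g:X\to Z$. The map $g$ is generically finite, because the family is not constant. Hence
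$$h:=\frac{H^{n+1}\cdot\overline{\mathcal X}}{(n+1)d}>0 .$$

Let $a,l$ be positive integers with $a/l<h$, and let $A$ be a line bundle of degree $a$ on $C$. By Siu's criterion \cite[Theorem 2.2.15]{Laz}, a difference $D_1-D_2$ of nef divisors on $X$ is big when $D_1^{n+1}>(n+1)D_1^nD_2$. So $g^\star H^l\otimes p^\star A^{-1}$ is big. After multiplying $a$ and $l$ by a large integer, and replacing $A$ by the corresponding power, it has a non-zero section $\tau$.

We apply Theorem \ref{nonvan} at a general point of $C$, with
$$L=g^\star H^{l+1}\otimes p^\star A^{-1},\quad V=\tau\cdot g^\star H^0(Z,H),\quad\Gamma=g^\star H^0\big(Z,\Sym^{k(l+1)}\Omega_Z\otimes H^{-l-1}\big).$$
It gives a non-zero section of a positive power of $\Omega_C\langle S\rangle^{k(l+1)}\otimes A^{-1}$. Thus $a\leq k(l+1)\deg\Omega_C\langle S\rangle$, and we let $l\to\infty$ and $a/l\to h$.
\end{proof}

By Lemma \ref{height} the subvarieties $\overline{\mathcal X}\subset Z\times C$ have bounded degree. They therefore lie in a union $\mathcal H$ of finitely many components of the Hilbert scheme \cite{FGA}.

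They form a constructible subset of $\mathcal H$. Indeed, integrality is a constructible condition. By the fiberwise criterion for smoothness, the members which are not smooth over $C_0$ form the image in $\mathcal H$ of the non-smooth locus of the universal family over $C_0\times\mathcal H$. The dimension, degree and number of components of the fibers are locally constant in smooth projective families. Finally, being non-constant is the numerical condition $H^{n+1}\cdot\overline{\mathcal X}>0$.

Suppose that this subset is infinite. It then contains a smooth connected locally closed curve $T$, and we get a smooth family of submanifolds
$$F_{c,t}\subset Z,\qquad(c,t)\in C_0\times T .$$
Let $\overline T$ be the smooth compactification of $T$, let $Y=C\times\overline T$, and let $\Delta$ be the complement of $C_0\times T$. Resolving the closure of the family we obtain $p:X\to Y$ as in Lemma \ref{logsmooth}, together with $g:X\to Z$.

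If the normal vector field on $F_{c,t}$ induced by $\partial/\partial t$ vanished for all $(c,t)$, then $F_{c,t}$ would not depend on $t$. This is not the case, so $\partial/\partial t$ moves the image at some point $(c_1,t_0)$. The family indexed by $t_0$ is not constant, so there is a $c_0\in C_0$ with $F_{c_0,t_0}\neq F_{c_1,t_0}$. Lemma \ref{separate} gives a section $Q$ of $\Sym^N\OY$ which vanishes at $(c_0,t_0)$ and is non-zero on $\partial/\partial t$ at $(c_1,t_0)$.

But $\partial/\partial t$ is a holomorphic section of $\TY$ along the whole compact curve $C\times\{t_0\}$. The function $Q(\partial/\partial t)$ is therefore constant on this curve. This contradiction proves the theorem. \qed

\begin{remark}
The discriminant cannot be ignored in these results. Blowing up the base locus of a Lefschetz pencil on a manifold with ample cotangent bundle gives a map $X\to\bP^1$ with $\Omega_X$ big, and such pencils move in families. Nor can the ampleness of $\Omega_Z$ in Theorem \ref{finite} be weakened to global generation or to hyperbolicity. If $Z=C^3$, with $C$ of genus at least two, then $c\mapsto\{c\}\times\{t\}\times C$ is a non-constant smooth family over $C$ for every $t\in C$.
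\end{remark}

\end{document}
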